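\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\tM}{\tilde M}
\newcommand{\tf}{\tilde f}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{QN}{Question}
\newtheorem*{Ex}{Example}

\title{\bf A cohomological criterion for an Anosov diffeomorphism\\ to be algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a transitive Anosov diffeomorphism is topologically conjugate to an affine infra-nilmanifold automorphism if and only if, on a finite cover, its Ruelle--Sullivan class is a product of homogeneous $1$-forms coming from a nilpotent quotient of the fundamental group. Nothing is assumed about higher homotopy groups, pinching or the regularity of the foliations. As a consequence, a transitive Anosov diffeomorphism with orientable invariant bundles on a manifold whose cohomology is generated in degree one is conjugate to a toral automorphism. We also prove a relative version, for bundles over tori, of the transitive case of the Franks--Newhouse theorem. It implies that transitive Anosov diffeomorphisms of codimension two are algebraic on every manifold $M$ which fibres over a torus of dimension $b_1(M)>0$.
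\end{abstract}

Let $f$ be a diffeomorphism of a closed manifold $M$. One says that $f$ is Anosov if $TM$ is the sum of two invariant subbundles $E^s$ and $E^u$, the first uniformly contracted and the second uniformly expanded by $df$. Every known example is \emph{algebraic}, by which we mean topologically conjugate to a hyperbolic affine automorphism of an infra-nilmanifold \cite{Dek}. The classification conjecture, which goes back to Anosov and Smale \cite{Sm}, predicts that there are no other examples.

The classification problem has two halves. One is to decide which infra-nilmanifolds carry such automorphisms. This is a question about rational Lie algebras, for which Der\'e \cite{Der} gave a general construction. The other is to show that $M$ is an infra-nilmanifold in the first place, and this article is about that half. It is known in codimension one \cite{Fr,New} and under a pinching condition on the derivative \cite{BM}. The theorem of Franks and Manning \cite{Fr,Ma} puts no condition on the dynamics, but it starts from a manifold which is already an infra-nilmanifold.

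Our main result, Theorem \ref{main}, replaces this last assumption by a condition on a single cohomology class. A transitive Anosov diffeomorphism with oriented invariant bundles has a Ruelle--Sullivan class $\xi$, of degree $\dim E^u$, which $f$ multiplies by the exponential of its entropy. We show that $f$ is algebraic as soon as $\xi$ is a product of homogeneous $1$-forms pulled back from a nilpotent quotient of $\pi_1(M)$. The individual factors need not be closed. On a finite cover the condition is also necessary, so for transitive diffeomorphisms the conjecture is equivalent to a statement about the rational homotopy type of $M$ and the action of $f$ on it.

In several situations the topology of $M$ forces the condition. This happens when the cohomology ring is generated in degree one (Theorem \ref{degreeone}). It also happens when $M$ fibres over a torus whose first cohomology is invariant and accounts for all unstable directions but one (Theorem \ref{bundle}). The fibre is an arbitrary closed manifold, and $f$ need not preserve the fibration. In particular we obtain a classification theorem in codimension two, where the non-toral nilmanifolds of \cite{Der} appear. We do not prove the conjecture itself: transitivity is assumed in all these results, and they say nothing about simply connected manifolds.

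The proof uses the shadowing map from the universal cover of $M$ to a nilpotent homogeneous space. The hypothesis identifies the image of the Margulis measure under this map with a Brouwer degree. A degree is locally constant, whereas a collapsed continuum would make the density of that measure unbounded. So nothing is collapsed, and this gives global product structure.

The first section collects the background and defines the forms which occur in the criterion. The second proves the main theorem and the third derives its consequences. Two facts about the Ruelle--Sullivan class are proved in the Appendix.

\section{Anosov diffeomorphisms and their cohomology}
\label{back}

Throughout, $M$ is a closed connected manifold, cohomology has real coefficients and $f:M\to M$ is Anosov. We write $u=\dim E^u$, $s=\dim E^s$ and $\lambda=e^{h(f)}$, where $h(f)$ is the topological entropy. The \emph{codimension} of $f$ is $\min(u,s)$. We fix a metric in which $df|_{E^s}$ and $df^{-1}|_{E^u}$ have norm at most $\kappa<1$. The letter $C$ denotes positive constants which may change from line to line. General facts about Anosov diffeomorphisms can be found in \cite{KH}.

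Let $\Gamma$ be the deck group of the universal cover $\tM$. Fix a lift $\tf$, and let $f_*$ be the automorphism of $\Gamma$ with $\tf\gamma=f_*(\gamma)\tf$. The leaves $W^u(x)$ and $W^s(x)$ are Euclidean spaces, with intrinsic distances $d^u$ and $d^s$. We say that $f$ has \emph{polynomial global product structure} if for all $x,y\in\tM$ the leaves $W^u(x)$ and $W^s(y)$ meet in exactly one point $[x,y]$, and $d^u(x,[x,y])+d^s(y,[x,y])$ is bounded by a polynomial in $d(x,y)$.

\begin{Thm}[Hammerlindl {\cite[Theorem 1.1]{Ha}}]
\label{ham}
An Anosov diffeomorphism is algebraic if and only if it has polynomial global product structure.
\end{Thm}

Some iterate of $f$ lifts to any given finite cover, and the lift is transitive if $f$ is. By Theorem \ref{ham}, the lift is algebraic if and only if $f$ is. We may therefore arrange that $f$ is \emph{oriented}, meaning that $E^u$ and $E^s$ carry orientations preserved by $f$. By structural stability we may also take $f$ to be $C^\infty$ without changing its homotopy class or its conjugacy class.

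\smallskip

Suppose that $f$ is transitive and oriented. Then $f$ is mixing and every stable leaf is dense in $M$. The unstable leaves carry the Margulis measures $\mu$. These are invariant under stable holonomy, satisfy $\mu(fA)=\lambda\mu(A)$, and give all balls of a fixed radius a mass between two positive constants. Counting unit balls shows that for a subset $A$ of an unstable leaf
\begin{equation}
\label{volume}
\vol(f^mA)\le C\lambda^m\mu(A_m),\qquad\text{where $A_m$ is the $\kappa^m$-neighbourhood of $A$ in its leaf.}
\end{equation}

Integration along stable leaves against the transverse measure $\mu$ defines a closed current $\cC^s$. Exchanging the two foliations gives a closed current $\cC^u$. We regard $\cC^s$ as a $u$-form with distributional coefficients, and $\cC^u$ as a functional on $u$-forms. Ruelle and Sullivan \cite{RS} showed that the class $\xi=[\cC^s]\in H^u(M)$ satisfies
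$$f^*\xi=\lambda\xi\qquad\text{and}\qquad\cC^u(\xi)\neq0.$$
We call $\xi$ the \emph{Ruelle--Sullivan class}. The following lemma is essentially known, and a proof is included in the Appendix.

\begin{Lem}
\label{rs}
Let $f$ be smooth, transitive and oriented.
\begin{enumerate}[(a)]
\item The number $\lambda$ is a simple eigenvalue of $f^*$ on $H^*(M)$, and all other eigenvalues have smaller modulus.
\item If $\eta$ is a smooth $u$-form on $M$ and $\varphi$ is a continuous function with compact support on an unstable leaf, then $\lambda^{-m}\int\varphi\,(f^m)^*\eta\to\cC^u(\eta)\int\varphi\,d\mu$.
\end{enumerate}
\end{Lem}

We now introduce the algebraic data with which $\xi$ will be compared.

\begin{Def}
A \emph{nilpotent representation} of $f$ is a triple $(N,\rho,\Phi)$, where $N$ is a simply connected nilpotent Lie group, $\rho:\Gamma\to N$ is a homomorphism and $\Phi$ is an automorphism of $N$ with $\rho\circ f_*=\Phi\circ\rho$.
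\end{Def}

\noindent The basic examples are the real Mal'cev completions $N_c$ of the groups $\Gamma/\gamma_{c+1}(\Gamma)$. In particular $N_1=H_1(M;\R)$. We do not assume that $\Phi$ is hyperbolic.

A map $P:\tM\to N$ is \emph{equivariant} if $P(\gamma x)=\rho(\gamma)P(x)$. Since $N$ is contractible, smooth equivariant maps exist and any two are equivariantly homotopic. We fix one. Pulling back left-invariant forms by $P$ gives a homomorphism $\rho^*:H^*(\lien)\to H^*(M)$ with $f^*\rho^*=\rho^*\Phi^*$, where $\lien$ is the Lie algebra of $N$.

Given an automorphism of a finite-dimensional real vector space, we call a vector \emph{homogeneous of weight $r$} if it lies in the sum of the generalized eigenspaces with eigenvalues of modulus $r$. We apply this to $\Phi$ on $\lien$, to $\Phi^*$ on $\Lambda\lien^*$ and to $f^*$ on $H^*(M)$. Weights multiply under brackets and products, and they are preserved by $d$ and $\rho^*$.

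\begin{Def}
A form $\Omega\in\Lambda\lien^*$ is \emph{simple} if it is closed and $\Omega=\vartheta_1\wedge\dots\wedge\vartheta_k$ with homogeneous $\vartheta_i\in\lien^*$.
\end{Def}

\begin{Ex}\emph{
Let $\lien^+$ and $\lien^-$ be the subalgebras spanned by the vectors of weight $>1$ and $\le1$ respectively. Let $\Omega_\Phi$ be the product of a homogeneous basis of the annihilator of $\lien^-$. It is closed, because $\lien^-$ is a subalgebra which acts nilpotently on $\lien/\lien^-$. So $\Omega_\Phi$ is simple. Its class in $H^*(\lien)$ is non-zero, since its product with the corresponding closed form for $\lien^+$ is a volume form. If $\Phi$ induces an automorphism $\phi$ of a nilmanifold, the weight of $\Omega_\Phi$ is $e^{h(\phi)}$.}
\end{Ex}

The following two questions guide the applications. In the first, the cohomology of $M$ shares one feature with that of a torus, but may be much larger.

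\begin{QN}
\label{q1}
Does the conjecture hold for manifolds whose cohomology is generated in degree one?
\end{QN}

\noindent This contains the question of Gogolev and Lafont \cite[Section 7.2]{GL} about products of surfaces. The second question asks for a sequel to the Franks--Newhouse theorem.

\begin{QN}
\label{q2}
Is every Anosov diffeomorphism of codimension two algebraic?
\end{QN}

\noindent Here tori are no longer the only models: Der\'e \cite{Der} constructed examples with $\{u,s\}=\{2,4\}$ on non-toral nilmanifolds.

\smallskip

We close this section with the related literature. Cohomological obstructions to Anosov diffeomorphisms were developed in \cite{Hi,RS,GRH,GL,Ne}, mainly through Lefschetz numbers and the existence of $\xi$. Zhang \cite{Zh} excluded transitive Anosov diffeomorphisms homotopic to a product of two pseudo-Anosov maps, under the assumption of global product structure. The shadowing map below is the semiconjugacy of Franks \cite{Fr}, adapted to allow neutral directions. Its use for pseudo-Anosov maps by Fathi \cite{Fa} and by Franks and Rykken \cite{FR} is a precedent for our degree argument. For recent work on the fibres of such semiconjugacies on surfaces, see \cite{CRRU}. Pulling back forms by a non-differentiable map through smooth approximation is a familiar idea, see for instance \cite{Zu}.

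\section{The criterion}
\label{crit}

Fix a nilpotent representation $(N,\rho,\Phi)$ and let $N^\pm=\exp\lien^\pm$. For $g\in N$ put $|g|=\|\log g\|$. In exponential coordinates the group law is polynomial, and $N^+\times N^-\to N$ is a polynomial diffeomorphism with polynomial inverse. We identify $N/N^-$ with $N^+$ and write $B_R$ for the ball $\{|g|\le R\}$ in this space.

We will use the following elementary estimates, for $R\ge2$ and $m\ge1$.
\begin{itemize}
\item A product of $m$ elements of norm at most $R$ has norm at most $C(mR)^C$.
\item If $|g|\le R$, then $gB_R\subseteq B_{CR^C}$.
\item The maps $\Phi^m$ expand $N^-$ by a factor at most $Cm^C$, and the maps $\Phi^{-m}$ contract $N^+$ exponentially.
\end{itemize}

\subsection{The shadowing map}

\begin{Lem}
\label{shadow}
There is a continuous equivariant map $Q:\tM\to N$ such that
\begin{equation}
\label{cocycle}
Q(\tf^mx)=\Phi^m(Q(x))\,n_m(x)\qquad\text{with } n_m(x)\in N^-\text{ and }|n_m(x)|\le Cm^C
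\end{equation}
for all $x\in\tM$ and $m\ge1$. The map $\Pi=QN^-:\tM\to N/N^-$ satisfies $\Pi\circ\tf=\Phi\circ\Pi$ and is constant on stable leaves.
\end{Lem}

\begin{proof}
We first obtain (\ref{cocycle}) for $m=1$, by induction on the nilpotency class. Let $A$ be the last non-trivial term of the lower central series of $N$. A solution for $N/A$ lifts to a continuous equivariant map $Q_0:\tM\to N$, because $A$ is contractible. Then
$$\Phi(Q_0(x))^{-1}Q_0(\tf x)=n(x)z(x),$$
where $n:M\to N^-$ and $z:M\to A\cap N^+$ are continuous. In additive notation, the series $\psi=\sum_{j\ge0}\Phi^{-j-1}(z\circ f^j)$ converges uniformly and solves $\Phi\psi=z+\psi\circ f$. So $Q=Q_0\psi$ satisfies $Q(\tf x)=\Phi(Q(x))n(x)$. Iterating gives (\ref{cocycle}) with $n_m(x)=\Phi^{m-1}(n(x))\cdots n(f^{m-1}x)$.

It follows that for every bounded set $S\subseteq N$ there is a constant $C$ with
\begin{equation}
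\label{box}
\Phi^{-m}\big(Q(\tf^mx)S\big)N^-\subseteq Q(x)\,\Phi^{-m}(B_{Cm^C}).
\end{equation}
The sets on the right shrink to $\Pi(x)$ exponentially fast. If $y\in W^s(x)$, then $Q(\tf^my)\in Q(\tf^mx)S$ for a bounded set $S$ and all $m\geq 0$. Hence $\Pi(y)=\Pi(x)$.
\end{proof}

Let $W_m(x)$ be the preimage under $\tf^m$ of the unit ball around $\tf^mx$ in its unstable leaf. By (\ref{box}),
\begin{equation}
\label{bowen}
\Pi(W_m(x))\subseteq Q(x)\,\Phi^{-m}(B_{Cm^C}).
\end{equation}

\subsection{Construction of a global product structure}

By a \emph{continuum} we mean a compact connected set with more than one point.

\begin{Prop}
\label{light}
If $\Pi$ is not constant on any continuum in an unstable leaf, then $f$ is algebraic.
\end{Prop}

\begin{proof}
There is an $\varepsilon>0$ such that an unstable path which starts at $x$ and is mapped by $\Pi$ into $Q(x)B_\varepsilon$ stays in the open unit ball of $W^u(x)$ around $x$. Otherwise, cut a sequence of counterexamples at the unit sphere and move them into a compact set by deck transformations. A Hausdorff limit is a continuum in an unstable leaf on which $\Pi$ is constant.

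Now let an unstable path start at $x$ and be mapped into $Q(x)B_R$, where $R\ge2$. Put $x'=\tf^{-m}x$. By (\ref{cocycle}), the image of the path under $\tf^{-m}$ is mapped into
$$Q(x')\Phi^{-m}\big(n_m(x')B_R\big)\subseteq Q(x')\Phi^{-m}(B_{C(mR)^C}).$$
This lies in $Q(x')B_\varepsilon$ for some $m\le C\log R$. Applying $\tf^m$ again, we conclude:
\begin{equation}
\label{proper}
\text{an unstable path from $x$ with $\Pi$-image in $Q(x)B_R$ stays within $d^u$-distance $CR^C$ of $x$.}
\end{equation}

Let $\gamma$ be an unstable path and $\sigma$ a stable path with the same origin. We claim that $\gamma$ can be slid along the whole of $\sigma$ by stable holonomy. For every $D$ there is a $\tau>0$ such that any unstable path of leafwise diameter at most $D$ can be slid along any stable path of diameter at most $\tau$; this is the local product structure, applied after an iterate of $\tf^{-1}$. The paths obtained from $\gamma$ by sliding all have the same image under $\Pi$, and $Q$ is bounded on $\sigma$. So (\ref{proper}) bounds their diameters by a single $D$, and the claim follows in finitely many steps.

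Thus $\gamma$ and $\sigma$ span a unique rectangle. As the leaves are simply connected, its opposite corner depends only on the endpoints of $\gamma$ and $\sigma$. For a base point $o$ this defines a local homeomorphism $W^u(o)\times W^s(o)\to\tM$. It maps each horizontal or vertical slice homeomorphically onto a leaf, the inverse being given by sliding back. Hence every local product box is evenly covered, and the map is a homeomorphism. So $[x,y]$ is defined for all $x,y\in\tM$ and depends continuously on them.

It remains to find polynomial bounds. Let $d(x,y)\le D$ with $D\ge2$, and let $c$ be a minimizing geodesic from $x$ to $y$. Then $|Q(x)^{-1}Q(c(t))|\le CD^C$. The unstable path $t\mapsto[x,c(t)]$ has the same $\Pi$-image as $c$, so (\ref{proper}) gives
$$d^u(x,[x,y])\le CD^C.$$

The same bound holds for $d^u(c(t),[c(t),y])$. Fix $\varepsilon'>0$ small compared with the size of the local product boxes. Choose $m\le C\log D$ such that $\tf^{-m}$ shrinks all these distances below $\varepsilon'$, and let $L$ be a Lipschitz constant for $\tf^{-1}$. If $d(c(t),c(t'))\le\varepsilon'L^{-m}$, then the images of $[c(t),y]$ and $[c(t'),y]$ under $\tf^{-m}$ are within distance $3\varepsilon'$. They lie on one stable leaf, which meets each product box in at most one plaque. So their stable distance is at most $1$, and this remains true after applying $\tf^m$. Subdividing $c$ gives
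$$d^s(y,[x,y])\le1+DL^m/\varepsilon'\le CD^C.$$
Theorem \ref{ham} now applies.
\end{proof}

\subsection{The Margulis measure as a degree}

In this subsection $f$ is smooth, transitive and oriented, and $\Omega$ is a simple form of weight $\lambda$ with $\rho^*[\Omega]\neq0$. By Lemma \ref{rs}(a), $\Omega$ has degree $u$ and $\rho^*[\Omega]$ is a non-zero multiple of $\xi$. Changing the sign of $\Omega$ if necessary, we have
$$c:=\cC^u(P^*\Omega)>0.$$

We first choose a closed disc $D$ in an unstable leaf of $\tM$ such that
\begin{equation}
\label{good}
\vol_{u-1}(\tf^m\partial D)\le Cm^2\kappa^m\lambda^m\qquad\text{and}\qquad\mu(\text{$\varepsilon$-neighbourhood of }\partial D)\le C\varepsilon
\end{equation}
for all $m\ge1$ and all small $\varepsilon>0$. Among the concentric balls $D_r$ of a chart, almost every one has these properties. Indeed, the Jacobian of $f^m$ on a hyperplane of $E^u$ is at most $\kappa^m$ times its Jacobian on $E^u$. So (\ref{volume}) gives $\int\vol_{u-1}(\tf^m\partial D_r)\,dr\le C\kappa^m\lambda^m$, and the first estimate follows from the Borel--Cantelli lemma. The second holds wherever $r\mapsto\mu(D_r)$ is differentiable.

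Since $\mu(\partial D)=0$, Lemma \ref{rs}(b) and (\ref{volume}) give
\begin{equation}
\label{equi}
\lambda^{-m}\int_D\varphi\,(\tf^m)^*P^*\Omega\longrightarrow c\int_D\varphi\,d\mu\qquad\text{for every continuous }\varphi:D\to\R.
\end{equation}

\begin{Lem}
\label{expanding}
Every factor $\vartheta_i$ of $\Omega$ has weight greater than $1$.
\end{Lem}

\begin{proof}
Write $P=P^+P^-$ with $P^\pm:\tM\to N^\pm$. The function $Q^{-1}P$ is bounded, and $Q$ is bounded on $D$. So (\ref{cocycle}) shows that $|P^-|\le Cm^C$ on $\tf^mD$. The form $P^{-1}dP$ is bounded, and
$$\Ad(P^-)(P^{-1}dP)=(P^+)^{-1}dP^++dP^-(P^-)^{-1},$$
where the two terms lie in $\lien^+$ and $\lien^-$. Both are therefore at most $Cm^C$ on $\tf^mD$. The same bound follows for the left logarithmic derivative of the homotopy $P^+\exp(\tau\log P^-)$, $0\le\tau\le1$. By Stokes' theorem and (\ref{good}),
$$\int_{\tf^mD}P^*\Omega-\int_{\tf^mD}(P^+)^*\Omega=O(m^C\kappa^m\lambda^m).$$
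The first integral is asymptotic to $c\mu(D)\lambda^m$ by (\ref{equi}). Hence $\Omega$ does not vanish on $\lien^+$. A factor of weight at most $1$ would vanish on $\lien^+$.
\end{proof}

Let $\lieh$ be the common kernel of the $\vartheta_i$. It is spanned by homogeneous vectors and contains $\lien^-$. It is a subalgebra because $\Omega$ is closed. Put $H=\exp\lieh$ and $Y=N/H$. Then $Y$ is diffeomorphic to $\R^u$, and $\Omega$ is the pull-back of an $N$-invariant volume form $\omega$ on $Y$. Let $F:\tM\to Y$ be the composition of $\Pi$ with the projection $N/N^-\to Y$.

The group $H$ need not be invariant under $\Phi$. It is invariant under the automorphism $\delta$ which multiplies vectors of weight $r$ by $r$, and $\delta^*\omega=\lambda\omega$. The norm of $\delta^m\Phi^{-m}$ on $\lien$ is at most $Cm^C$, and the projection to $Y$ is polynomial in Mal'cev coordinates. Hence for every $g\in N$ and $R\geq2$,
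\begin{equation}
\label{boxvol}
\text{the image of }g\,\Phi^{-m}(B_R)\text{ in $Y$ has volume at most }C(mR)^C\lambda^{-m}.
\end{equation}

For $z\in Y\setminus F(\partial D)$, let $\deg(z)$ be the Brouwer degree of $F|_D$ at $z$. It is a locally constant function of $z$.

\begin{Prop}
\label{degree}
The set $F(\partial D)$ has volume zero, and $c\,F_*(\mu|_D)=\deg\cdot\,\omega$ as measures on $Y$.
\end{Prop}

\begin{proof}
Take a maximal $1$-separated subset of $\tf^m\partial D$. The disjoint balls of radius $1/2$ around its points lie in the image of the $\kappa^m$-neighbourhood of $\partial D$. By (\ref{good}) there are at most $C\kappa^m\lambda^m$ of them. So $\partial D$ is covered by that many sets $W_m(x)$. By (\ref{bowen}) and (\ref{boxvol}), the volume of $F(\partial D)$ is at most $Cm^C\kappa^m$ for every $m$, and thus it is zero.

Consider the smooth maps
$$F_m:D\to Y,\qquad F_m(x)=\Phi^{-m}(P(\tf^mx))H.$$
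By (\ref{box}) they converge to $F$ uniformly and exponentially fast. Let $\deg_m$ be the degree function of $F_m$. We have $F_m^*\omega=(\tf^m)^*\eta_m$, where $\eta_m=P^*(\Phi^{-m})^*\Omega$. The form $(\Phi^{-m})^*\Omega$ has norm at most $Cm^C\lambda^{-m}$, because $\Omega$ has weight $\lambda$.

We claim that $\deg_m\to\deg$ in $L^1(Y)$. Let $P_\tau$ be a smooth equivariant homotopy from $P$ to $\Phi^{-1}\circ P\circ\tf$. Then $G(x,\tau)=\Phi^{-m}(P_\tau(\tf^mx))H$ is a homotopy from $F_m$ to $F_{m+1}$. For almost every $z$, the difference $|\deg_{m+1}(z)-\deg_m(z)|$ is at most the number of preimages of $z$ under $G$ in $\partial D\times[0,1]$. The area formula and (\ref{good}) give
$$\|\deg_{m+1}-\deg_m\|_{L^1}\le\int_{\partial D\times[0,1]}|G^*\omega|\le Cm^C\lambda^{-m}\vol_{u-1}(\tf^m\partial D)\le Cm^C\kappa^m.$$
So $\deg_m$ converges in $L^1$. Outside the null set $F(\partial D)$ it converges pointwise to $\deg$, which proves the claim.

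The forms $\eta_m$ are closed and lie in a fixed finite-dimensional space. Their classes are $[\eta_m]=(f^*)^{-m}[\eta_0]=\lambda^{-m}[\eta_0]$. We can therefore write
$$\lambda^m\eta_m=\eta_0+d\beta_m\qquad\text{with }\|\beta_m\|_{C^1}\le Cm^C.$$
For a smooth function $g$ on $Y$ with compact support,
$$\int_Yg\deg_m\omega=\lambda^{-m}\int_D(g\circ F_m)\,(\tf^m)^*\eta_0+\lambda^{-m}\int_D(g\circ F_m)\,(\tf^m)^*d\beta_m.$$
The first term tends to $c\int_Dg\circ F\,d\mu$, by (\ref{equi}) and (\ref{volume}).

In the second term, replace $F_m$ by $F_j$ with $j=\lfloor\sqrt m\rfloor$. By (\ref{volume}) the error is at most $Cm^C\sup_D|g\circ F_m-g\circ F_j|$, which tends to zero. Now integrate by parts. The boundary term is at most $Cm^C\kappa^m$ by (\ref{good}). The derivative of $g\circ F_j$ is at most $C^j$, and $\lambda^{-m}(\tf^m)^*\beta_m$ has $L^1$-norm at most $Cm^C\kappa^m$ on $D$. So the interior term is at most $C^{j+1}m^C\kappa^m$. Both bounds tend to zero, and we obtain $\int_Yg\deg\omega=c\int_Dg\circ F\,d\mu$.
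\end{proof}

Propositions \ref{light} and \ref{degree} together give the main theorem.

\begin{Thm}
\label{main}
Let $f$ be a transitive Anosov diffeomorphism of a closed manifold. Suppose that $f$ has a nilpotent representation $(N,\rho,\Phi)$ with a simple form $\Omega$ of weight $e^{h(f)}$ such that $\rho^*[\Omega]\neq0$. Then $f$ is topologically conjugate to a hyperbolic affine automorphism of an infra-nilmanifold.

Conversely, if $f$ is conjugate to such an automorphism, then the hypothesis holds for a lift of an iterate of $f$ to a finite cover.
\end{Thm}

\noindent For oriented $f$, the hypothesis says exactly that the Ruelle--Sullivan class is represented by a simple form.

\begin{proof}
The hypothesis passes to iterates and to finite covers, because covering maps of finite degree are injective on real cohomology. So we may assume that $f$ is smooth and oriented, and use the notation above. By Proposition \ref{degree}, the set
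$$O=D\setminus F^{-1}(F(\partial D))$$
has full $\mu$-measure in $D$. It is therefore a non-empty open subset of an unstable leaf.

Suppose that $\Pi$ is constant on a continuum $K$ in some unstable leaf, and let $x_0\in K$. The stable leaves are dense in $M$, so after applying a deck transformation we may assume that $W^s(x_0)$ meets $O$. Stable holonomy carries a small subcontinuum of $K$ containing $x_0$ into $O$, and it preserves $\Pi$. Hence we may assume that $x_0\in K\subseteq O$. Put
$$U_m=\bigcup_{x\in K}W_m(x),$$
which lies in $D$ for large $m$.

The connected set $\tf^mK$ has diameter at least $C^{-1}\kappa^{-m}$. It thus contains at least $C^{-1}\kappa^{-m}$ centres of disjoint unit balls, so that
$$\mu(U_m)\ge C^{-1}\kappa^{-m}\lambda^{-m}.$$

On the other hand, for $x\in K$ we have $Q(x)=Q(x_0)n$, with $n$ in a bounded subset of $N^-$. By (\ref{bowen}),
$$\Pi(W_m(x))\subseteq Q(x_0)\Phi^{-m}\big(\Phi^m(n)B_{Cm^C}\big)\subseteq Q(x_0)\Phi^{-m}(B_{C'm^{C'}}),$$
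where $C'$ is independent of $x$ and $m$. By (\ref{boxvol}), all of $F(U_m)$ therefore lies in a set of volume at most $Cm^C\lambda^{-m}$, and these sets shrink to $F(x_0)$. The degree is constant near $F(x_0)$, since $x_0\in O$. So Proposition \ref{degree} gives
$$\mu(U_m)\le Cm^C\lambda^{-m}.$$
The two estimates contradict each other for large $m$. Hence $K$ does not exist, and $f$ is algebraic by Proposition \ref{light}.

For the converse, a lift of an iterate of $f$ is conjugate to a hyperbolic automorphism of a nilmanifold $\Lambda\backslash N$. Let $\rho$ be the induced isomorphism of the fundamental group with $\Lambda$. The form $\Omega_\Phi$ of Section \ref{back} has the required weight and a non-zero class.
\end{proof}

\section{Consequences of Theorem \ref{main}}
\label{conseq}

We give three applications. The first is an entropy rigidity statement. In the other two, the simple form is produced from the topology of the manifold.

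\subsection{Manifolds which dominate a nilmanifold}

\begin{Thm}
Let $f:M\to M$ be a transitive Anosov diffeomorphism, and let $p$ be a map from $M$ to a nilmanifold which is injective on cohomology, for example a map of non-zero degree. Suppose that $p\circ f$ is homotopic to $\phi\circ p$ for an automorphism $\phi$ of the nilmanifold. Then $h(f)\ge h(\phi)$, and if equality holds then $f$ is algebraic.
\end{Thm}

\begin{proof}
The map $p$ defines a nilpotent representation, in which $\Phi$ agrees with the lift of $\phi$ up to an inner automorphism. The class $\rho^*[\Omega_\Phi]$ is non-zero and has weight $e^{h(\phi)}$. Lemma \ref{rs}(a), applied to an oriented lift, gives the inequality. Theorem \ref{main} treats the case of equality.
\end{proof}

\noindent When $p$ is the identity, Lemma \ref{rs}(a) forces equality, because no weight in $\Lambda\lien^*$ exceeds $e^{h(\phi)}$. This recovers the transitive case of the Franks--Manning theorem.

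\subsection{Cohomology generated in degree one}

The \emph{indecomposable part} of $H^k(M)$ is its quotient by the span of the products of classes of positive degree.

\begin{Thm}
\label{degreeone}
Let $f:M\to M$ be a transitive Anosov diffeomorphism with $E^u$ and $E^s$ orientable. Suppose that all eigenvalues of $f^*$ on the indecomposable part of $H^k(M)$ have modulus one, for $2\le k\le\min(u,s)$. Then $f$ is topologically conjugate to a hyperbolic automorphism of a torus. In particular this holds if $H^*(M)$ is generated by $H^1(M)$.
\end{Thm}

\begin{proof}
Passing to $f^{\pm2}$, we may assume that $f$ is oriented and $u\le s$. In degrees up to $u$, the cohomology is generated by homogeneous classes which have degree one or weight one. So $\xi$ is a linear combination of monomials in these classes, and some non-zero monomial of degree $u$ has weight $\lambda$.

This monomial has no factor of weight at most one. Deleting such a factor would give a non-zero class of weight at least $\lambda$ and degree less than $u$, contrary to Lemma \ref{rs}(a). Hence the monomial is a product $a_1\cdots a_u$ of classes $a_i\in H^1(M)$ of weight greater than one. It comes from a simple form on $N_1=H_1(M;\R)$, so $f$ is algebraic by Theorem \ref{main}.

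Let $\lien$ be the Lie algebra of the resulting infra-nilmanifold, and regard $H^1(M)$ as a rational subspace of $\lien^*$. The $a_i$ span the expanding part of $\lien^*$. So the annihilator of $H^1(M)$ is an invariant rational subspace on which all eigenvalues have modulus less than one. The determinant on such a subspace is $\pm1$, so the subspace is zero. Thus $b_1(M)=\dim M$, and the infra-nilmanifold is a torus.
\end{proof}

Every vector bundle on $M$ becomes orientable on the cover $M'$ which corresponds to the kernel of $\Gamma\to H_1(M;\Z/2)$. This gives an answer to Question \ref{q1}, for transitive diffeomorphisms, in which the hypothesis involves only the manifold.

\begin{Cor}
\label{cover}
Suppose that $H^k(M')$ is spanned by products of classes of degree one for all $k\le\frac12\dim M$. Then every transitive Anosov diffeomorphism of $M$ is algebraic, and if one exists then $M$ is homeomorphic to a flat manifold.
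\end{Cor}

\begin{Ex}\emph{
Let $M$ be a connected sum of one or more manifolds of dimension $n\ge4$, each a product of circles and closed orientable surfaces of positive genus. Then $M'$ is a connected sum of such products and of copies of $S^1\times S^{n-1}$, so Corollary \ref{cover} applies. Among these manifolds only the torus carries a transitive Anosov diffeomorphism.}

\emph{Next, let $M$ be a smooth ample hypersurface of complex dimension $d\ge2$ in an abelian variety. By the Lefschetz hyperplane theorem, $M'$ is again such a hypersurface, and its cohomology in degrees below $d$ is generated in degree one. By Theorem \ref{degreeone}, $M$ has no transitive Anosov diffeomorphism with $u\neq s$.}
\end{Ex}

\subsection{Bundles over tori and codimension two}

In the next theorem one factor of the simple form is in general not closed. It is found as a Massey product.

\begin{Thm}
\label{bundle}
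Let $f:M\to M$ be a transitive Anosov diffeomorphism and $p:M\to\T^k$ a fibre bundle such that $V=p^*H^1(\T^k)$ is invariant under $f^*$. If $f^*$ has at least $\dim E^u-1$ eigenvalues of modulus greater than one on $V$, counted with multiplicity, then $f$ is algebraic.
\end{Thm}

\noindent The case $k=0$ is the theorem of Franks \cite{Fr} on transitive diffeomorphisms of codimension one.

\begin{proof}
The hypotheses pass to finite covers and iterates, so we may assume that $f$ is smooth and oriented. Put $q=u-1$. Choose linearly independent homogeneous classes $a_1,\dots,a_q\in V$ of weight greater than one, represented by closed forms $\alpha_1,\dots,\alpha_q$. Let $R=\R[[t_1,\dots,t_q]]$. On power series whose coefficients are differential forms, consider the differential
$$d_t=d+\sum_it_i\,\alpha_i\wedge.$$
It computes the cohomology $H^*(M;R)$ with local coefficients, and we use the same notation for quotients of $R$.

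\smallskip
\emph{The class $\xi$ lifts to $H^u(M;R)$.} Let $\Pi$ be the shadowing map for $N_1=H_1(M;\R)$. Each $a_i$ vanishes on $N_1^-$, so $a_i\circ\Pi$ is a continuous function on $\tM$ which is constant on stable leaves. It has the form $\hat\alpha_i+\psi_i$, where $d\hat\alpha_i=\alpha_i$ and $\psi_i$ is a continuous function on $M$. The product of $\cC^s$ with a continuous function which is constant on stable leaves is closed, since locally it is again an integral of plaques. Applying this to the coefficients of $\exp(\sum t_i\,a_i\circ\Pi)$ shows that
$$d_t\big(e^{\sum t_i\psi_i}\,\cC^s\big)=0.$$
Currents and smooth forms compute the same cohomology. So we obtain a class $\zeta_0\in H^u(M;R)$ with constant term $\xi$.

\smallskip
\emph{Some power of each $t_i$ kills the cohomology.} The $\Z^k$-cover of $M$ induced by $p$ is homotopy equivalent to the fibre, so its homology is finite-dimensional. Each standard generator $g_l$ of $\Z^k$ therefore satisfies a non-zero polynomial on this homology. By the universal coefficient spectral sequence, a fixed power of that polynomial in $g_l$ kills the cohomology of $M$ with coefficients in any $\R[\Z^k]$-module.

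On $R$, the element $g_l$ acts as $e^{\ell_l}$, where the $\ell_l$ are linear forms in the $t_i$. They span all linear forms, because the $a_i$ are independent. For $\ell_l\ne0$, a non-zero polynomial in $e^{\ell_l}$ is a unit times a power of $\ell_l$. Hence there is an integer $b\ge1$ such that every $t_i^b$ kills the cohomology with coefficients in any quotient of $R$.

\smallskip
\emph{Division of $\xi$ by the classes $a_i$.} Put $R_0=R$ and $R_j=R/(t_1^b,\dots,t_j^b)$. By the previous step, the connecting maps of the exact sequence
$$0\longrightarrow R_{j-1}\xrightarrow{\ t_j^b\ }R_{j-1}\longrightarrow R_j\longrightarrow0$$
are surjective. We can thus choose classes $\zeta_j\in H^{u-j}(M;R_j)$, for $j=1,\dots,q$, such that $\zeta_j$ is mapped to $\zeta_{j-1}$. On a cocycle written with degree less than $b$ in $t_1,\dots,t_j$, the connecting map takes the coefficient of $t_j^{b-1}$ and multiplies it by $\alpha_j$.

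The class $\zeta_q$ has degree one. Represent it by $\sum_I\theta_It^I$, where $I$ runs over $\{0,\dots,b-1\}^q$. With $J=(b-1,\dots,b-1)$ we find
$$\xi=[\alpha_1\wedge\dots\wedge\alpha_q\wedge\theta_J],\qquad d\alpha_i=0,\qquad d\theta_I=-\sum_i\alpha_i\wedge\theta_{I-e_i}.$$
Here the $e_i$ are the standard basis vectors, and terms with a negative index are omitted.

\smallskip
\emph{The simple form.} The last two equations are the Maurer--Cartan equations of the nilpotent Lie algebra $\R^q\ltimes R_q$. So the $\alpha_i$ and $\theta_I$ are pull-backs of left-invariant forms by a map from $\tM$ to the corresponding group $L$, and this map is equivariant for a homomorphism $\Gamma\to L$. The homomorphism factors through $N_c$, where $c$ is the nilpotency class of $L$.

The left-invariant form corresponding to $\alpha_1\wedge\dots\wedge\alpha_q\wedge\theta_J$ is closed. Pull it back to $N_c$, and identify the closed elements of $\lien_c^*$ with $H^1(M)$. We get a closed form $a_1\wedge\dots\wedge a_q\wedge\vartheta$ which represents $\xi$. Its component of weight $\lambda$ is closed and still represents $\xi$. That component is obtained by replacing $\vartheta$ with one of its homogeneous components, so it is simple. Theorem \ref{main} completes the proof.
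\end{proof}

In codimension two the condition on the eigenvalues is automatic. To see this we use a theorem of Hirsch \cite[Theorem 1]{Hi}: if an iterate of an Anosov diffeomorphism fixes a non-zero class in $H^1(M;\Z)$, then the associated infinite cyclic cover has infinite-dimensional rational homology. In particular, such a class does not come from a fibration over the circle.

\begin{Cor}
\label{codimtwo}
A transitive Anosov diffeomorphism $f:M\to M$ of codimension two is algebraic in each of the following cases.
\begin{enumerate}[(i)]
\item There is a fibre bundle $p:M\to\T^k$ with $k\ge1$ such that $p^*H^1(\T^k)$ is invariant under $f^*$. The invariance is automatic if $k=b_1(M)$.
\item The manifold $M$ fibres over the circle, and the characteristic polynomial of $f^*$ on $H^1(M;\Q)$ is irreducible.
\end{enumerate}
\end{Cor}

\begin{proof}
Replacing $f$ by its inverse, we may assume that $u=2$. Let $V$ be $p^*H^1(\T^k)$ in case (i) and $H^1(M)$ in case (ii). If $f^*$ had no eigenvalue of modulus greater than one on $V$, then by Kronecker's theorem all its eigenvalues would be roots of unity. In case (i) an iterate would fix a non-zero integral class in $V$, and every such class comes from a fibration over the circle. In case (ii) an iterate would fix all of $V$. Both contradict Hirsch's theorem. So there is an expanding eigenvalue, and (i) follows from Theorem \ref{bundle}.

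For (ii), consider the homogeneous classes in $V$ of a fixed weight greater than one. By irreducibility they do not all lie in a proper rational subspace, so we can choose one, say $a_1$, which lies in no such subspace. The characters $e^{ta_1}$ are then Zariski dense in the torus of characters of $H_1(M;\Z)$ modulo torsion.

An oriented finite cover of $M$ still fibres over the circle. By the Wang sequence, its twisted cohomology vanishes at some character of this torus, and hence on a Zariski open subset. So it vanishes at $e^{ta_1}$ for generic $t$. The cohomology with coefficients in $R=\R[[t]]$ is therefore a finitely generated torsion module, and is killed by a power of $t$. For $q=1$, this is the only consequence of the fibration which the proof of Theorem \ref{bundle} uses.
\end{proof}

Every nilmanifold fibres over a torus of dimension $b_1$. Hence a transitive Anosov diffeomorphism of codimension two is algebraic if and only if some finite cover $\hat M$ of $M$ fibres over a torus of dimension $b_1(\hat M)>0$. Together with the codimension one case, this criterion covers all transitive Anosov diffeomorphisms in dimension at most five. For transitive diffeomorphisms, what remains of Question \ref{q2} is to show that such a cover always exists.

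\section*{Appendix}

We prove Lemma \ref{rs}.

\begin{proof}[Proof of (a)]
Let $J_m$ be the Jacobian of $f^m$ on $E^u$. The unstable foliation is absolutely continuous with bounded densities, so (\ref{volume}) gives $\int_MJ_m\le C\lambda^m$. Comparing singular values gives $\|\Lambda^kdf^m\|\le C\kappa^{m|k-u|}J_m$. Thus for forms $\eta$ and $\eta'$ of degrees $k$ and $\dim M-k$,
$$\Big|\int_M(f^m)^*\eta\wedge\eta'\Big|\le C\kappa^{m|k-u|}\lambda^m.$$
By Poincar\'e duality, the spectral radius of $f^*$ on $H^k(M)$ is at most $\kappa^{|k-u|}\lambda$.

All fixed points of $f^m$ have index $(-1)^u$, and their number is asymptotic to $\lambda^m$ because $f$ is mixing \cite{Bo}. The Lefschetz formula now shows that $\lambda^{-m}\operatorname{tr}\big((f^m)^*|H^u(M)\big)\to1$. The averages $\frac1T\sum_{m\le T}z^{-m}\lambda^{-m}\operatorname{tr}\big((f^m)^*|H^u(M)\big)$, for $|z|=1$, converge to the multiplicity of $z\lambda$ as an eigenvalue. So this multiplicity is one for $z=1$ and zero otherwise.
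\end{proof}

\begin{proof}[Proof of (b)]
Choose a continuous kernel $k(x,y)\ge0$ on pairs of points in the same unstable leaf, which vanishes for $d^u(x,y)\ge1$ and satisfies $\int k(x,y)\,d\mu(x)=1$. It can be obtained by normalizing a bump function of $d^u(x,y)$. Then
$$\Psi(x)=\int_{W^u(x)}k(x,\cdot)\,\eta$$
is a continuous function on $M$. The oscillation of $\varphi\circ f^{-m}$ on unit balls tends to zero. So Fubini's theorem and (\ref{volume}) give
$$\lambda^{-m}\int\varphi\,(f^m)^*\eta=\int\varphi\cdot(\Psi\circ f^m)\,d\mu+o(1).$$

The measure of maximal entropy $\nu$ is mixing, and is locally the product of $\mu$ with the transverse measure which defines $\cC^u$. Thickening $\varphi$ along short stable plaques, on which $\Psi\circ f^m$ becomes constant as $m\to\infty$, shows that the right-hand side tends to $\int\varphi\,d\mu\cdot\int\Psi\,d\nu$. The product structure of $\nu$ and the normalization of $k$ give $\int\Psi\,d\nu=\cC^u(\eta)$.
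\end{proof}

\end{document}
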